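\documentclass{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{open}{Open Problem}

\begin{document}
\title{Non-crossing reciprocals, one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Orden, Rote, Santos,
B.~Servatius, H.~Servatius and Whiteley that says when a stressed
non-crossing framework in the plane has a non-crossing reciprocal.
The \emph{weight} of a vertex is the number of sign changes of the
stress around it, where a reflex angle without a sign change counts
as two. At a vertex of weight $w$ the polygon of forces turns by
$(2-w)\pi$. This one formula gives both the sign conditions and the
reversal of orientation. The shapes of the faces then follow from
Euler's formula, and sufficiency follows by adding winding numbers.
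General position is not assumed.

The proof also shows that no condition needs to be checked at the
pointed vertices. The theorem on Laman circuit pseudo-triangulations
is a special case.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History of the Problem}
The forces at a vertex of a self-stressed framework sum to zero, so they
are the sides of a closed polygon. Maxwell~\cite{Maxwell} and
Cremona~\cite{Cremona} assembled these polygons, for a planar graph,
into a drawing of the dual graph called the reciprocal. Usually the
reciprocal has crossings even if the framework has none.

Orden et al.~\cite{O} determined exactly when both drawings are free of
crossings. The stress must show one of four sign patterns at each
vertex, and for one of these patterns the polygon of forces must be
simple. The bounded faces are then pseudo-triangles and
pseudo-quadrangles, with sign patterns of their own.

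Their proof starts from the faces. Using reduced internal angles, it
classifies the signed polygons that are compatible with an
orientation-reversing reciprocal, and then those compatible with an
orientation-preserving one. A comparison of the two lists excludes the
second kind of reciprocal. The vertex conditions are obtained by applying
the classification to the reciprocal and translating each case back. A
separate count shows that they imply the face conditions. Sufficiency
comes from a covering-map argument, together with the assertion that a
pseudo-triangle cannot intersect itself. The result is reviewed
in~\cite[\S5.2]{RSS}. We know of no other proof.

\subsection{Contribution of this Paper}
In Section~\ref{sec:main} we prove all of this
(\cite[Theorems 2--5 and Corollary 1]{O}) starting from the vertices,
where the angles simply add up to $2\pi$. The four sign patterns turn out
to mean ``weight $0$ or $4$'', and this means that the polygon of forces
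turns once. Both classifications of faces, and the translation from faces
to vertices, become unnecessary. The covering map is replaced by a sum of
winding numbers. We also prove the assertion about pseudo-triangles, which
takes a table of signs. Section~\ref{sec:special} derives the results on
frameworks with one non-pointed vertex.

Several ingredients have earlier sources. Our weight of a vertex is its
number of ``face-proper'' angles in the sense of~\cite{O}, plus one if it
is pointed. The inequality in Lemma~\ref{lem:simple}(b), with its
separating line, is \cite[Lemma~7]{O}, and Lemma~\ref{lem:count}
condenses the counts in \cite[Lemmas 1 and 8, Corollaries 1 and 2]{O}.
Sharing each angle between its vertex and its face is a familiar way to
prove Cauchy's lemma on sign changes, and it underlies the index theorem
of Gortler, Gotsman and Thurston~\cite{GGT}. Banchoff and
G\"unther~\cite{BG} use angle relations like that of
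Lemma~\ref{lem:turn} for Gauss images of polyhedral vertices. Degree
arguments like that of Lemma~\ref{lem:glue} are standard for meshes; see
Lipman~\cite{Lipman}. No result of these papers is used below.

\subsection{Preliminaries---Frameworks and polygons}
A \emph{framework} is a finite graph drawn in the plane with straight
edges. Its \emph{cells} are its vertices and its open edges, and it is
\emph{non-crossing} if they are pairwise disjoint. A \emph{self-stress}
assigns numbers $\omega_{uv}=\omega_{vu}$ to the edges so that at each
vertex $v$ the \emph{forces} $\omega_{vu}(u-v)$ sum to zero.

In a non-crossing framework, an \emph{angle} lies between an edge and the
next edge counter-clockwise around a vertex. It belongs to one vertex and
one face. It is \emph{big} if it exceeds $\pi$, and \emph{small}
otherwise; in particular, flat angles are small. It is a \emph{sign
change} if $\omega$ has opposite signs on its two edges. A vertex has at
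most one big angle, and is \emph{pointed} if it has one. The small angles
of a face are its \emph{corners}. A bounded face with three corners is a
\emph{pseudo-triangle}, and one with four is a \emph{pseudo-quadrangle}.

The \emph{turn} of a closed polygon at a vertex is the angle in
$(-\pi,\pi]$ from the incoming to the outgoing direction. The sum of the
turns is its \emph{turning}. The polygon is \emph{simple} if it visits no
point twice. Besides Euler's formula, we use three classical facts.
\begin{itemize}
\item[(F1)] A simple polygon with its interior on the left has turning
$2\pi$. Its winding number is $1$ about interior points and $0$ about
exterior points. Reversing the polygon changes the signs.
\item[(F2)] In a connected non-crossing framework with all degrees at
least two, the boundary walk of a face, with the face on its left, has
turning $2\pi$ if the face is bounded and $-2\pi$ if it is the outer
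face. (Push the walk slightly into the face and apply (F1).)
\item[(F3)] Such a framework is $2$-connected if and only if no face has
two angles at the same vertex, that is, if and only if all faces are
bounded by simple polygons.
\end{itemize}

\subsection{Preliminaries---Reciprocals}\label{sec:recip}
From now on, $G$ is a connected non-crossing framework with all degrees
at least three, and $\omega$ is a self-stress that is non-zero on every
edge. As in~\cite{O}, unstressed edges are deleted beforehand, and degree
two is excluded because it gives a double edge in the reciprocal. We write
$n$, $e$ and $f$ for the numbers of vertices, edges and faces, the outer
face included.

The \emph{reciprocal} $G^*$ is the drawing of the dual graph that has a
point $F^*$ for each face $F$, where
\begin{equation}\label{eq:recip}
   L^*-R^*=\omega_{vu}(u-v)
\end{equation}
whenever the edge from $v$ to $u$ has the face $L$ on its left and $R$ on
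its right. Equilibrium makes these equations consistent, and they fix
$G^*$ up to translation. We denote the edge $R^*L^*$ by $(uv)^*$.

Going counter-clockwise around $v$ and joining the points $F^*$ of the
faces we meet, we get the \emph{force polygon} $P_v$. Its sides are the
forces at $v$, in their cyclic order. The edge $(uv)^*$ is traversed once
by $P_u$ and once by $P_v$, in opposite directions.

Following~\cite{O}, we call $G^*$ a \emph{non-crossing reciprocal} if it
is non-crossing and is embedded as the dual of $G$. The latter means that
the polygons $P_v$ are the boundary walks of its faces $v^*$, and that
either each $v^*$ lies on the left of $P_v$ (the orientation is
\emph{preserved}) or each lies on the right (it is \emph{reversed}).

\section{Non-crossing reciprocal pairs}\label{sec:main}

The following table defines four \emph{types} of vertices and of faces.
\begin{center}
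\medskip
\begin{tabular}{c|l|l|l}
type & sign changes & the vertex is & the face is\\ \hline
1  & none & non-pointed & the outside of a strictly\\
   &      &             & convex polygon\\
2a & two, both small & pointed & a pseudo-triangle\\
2b & four, exactly one big & pointed & a pseudo-triangle\\
2c & four, all small & non-pointed & a pseudo-quadrangle
\end{tabular}
\medskip
\end{center}
The \emph{vertex conditions} say that one vertex has type 1 and all the
others have type 2a, 2b or 2c. The \emph{face conditions} say the same of
the faces.

\begin{theorem}[Orden et al.~\cite{O}]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] The vertex conditions imply the face conditions, even for
signs that do not come from a self-stress.
\item[(ii)] If $G^*$ is a non-crossing reciprocal, then the orientation
is reversed and the vertex and face conditions hold. Each vertex or face
of $G$ has the same type as the corresponding face or vertex of $G^*$.
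\item[(iii)] $G$ is $2$-connected and $G^*$ is a non-crossing reciprocal
if and only if the vertex conditions hold and $P_v$ is simple for every
vertex $v$ of type \textup{2c}.
\end{enumerate}
\end{theorem}

In~\cite{O} faces are taken to be simple polygons throughout, which by
(F3) amounts to $2$-connectivity. We have made this explicit in (iii),
where it cannot be omitted; see \S\ref{sec:cut}.

\subsection{The reciprocal of a single vertex}
For an angle $a$ put
\[
m(a)=\begin{cases}
0&\text{if $a$ is small and not a sign change,}\\
1&\text{if $a$ is a sign change,}\\
2&\text{if $a$ is big and not a sign change.}
\end{cases}
\]
The \emph{weights} of a vertex $v$ and of a face $F$ are
\[
   w(v)=\sum_{a\text{ at }v}m(a),\qquad
   w(F)=\sum_{a\text{ in }F}\bigl(2-m(a)\bigr).
\]
They are even, because a cyclic sequence of signs changes an even number
of times. A vertex has weight $0$ exactly when it has type 1. It has
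weight $4$ exactly when it has type 2a (as $2+1+1$) or type 2b or 2c (as
$1+1+1+1$). So the vertex conditions say: \emph{one vertex has weight $0$
and all the others have weight~$4$}.

\begin{lemma}\label{lem:turn}
An angle $a$ of size $\theta$ at $v$ gives $P_v$ the turn
$\theta-\pi m(a)$. Hence $P_v$ has turning $(2-w(v))\pi$.
\end{lemma}

\begin{proof}
From one edge of $a$ to the next, the direction of the force rotates by
$\theta$, and is also reversed if $a$ is a sign change. So the turn is
congruent to $\theta-\pi m(a)$ modulo $2\pi$, and this number lies in
$(-\pi,\pi]$ by the definition of $m$. The angles at $v$ add up to~$2\pi$.
\end{proof}

\begin{lemma}\label{lem:simple}\leavevmode
\begin{enumerate}
\item[(a)] If $w(v)=0$, then $P_v$ is simple.
\item[(b)] If $v$ is pointed, then $w(v)\ge4$. If equality holds, then
$P_v$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) All signs at $v$ agree, so the sides of $P_v$, at least three in
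number, have distinct directions in counter-clockwise order. Fix a side
and measure height to the left of its line. The following sides first
rise, then at most one is level, and the rest descend to height zero.
Thus the fixed side meets the rest of $P_v$ only in its endpoints.

(b) List the edges $vu$ counter-clockwise, starting after the big angle,
and cut the list into $k$ maximal blocks of equal sign. The small angles
contribute $k-1$ to the weight and the big one contributes $1$ or $2$, so
$w(v)$ is $k$ rounded up to an even number. The edges span less than
$\pi$. Hence for each $j\le k$ there is a linear function $\ell_j$ that is
positive on the vectors $u-v$ of the first $j$ blocks and negative on the
others. If $k\le2$, then $\ell_1$ has the same sign on all forces at $v$,
contrary to equilibrium. So $w(v)\ge4$.

If $w(v)=4$, the blocks cut $P_v$ into consecutive paths $A,B,C,D$, where
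$D$ has no sides if $k=3$. Replacing $\omega$ by $-\omega$ if necessary,
we take the stress on the first block to be positive. The signs of the
$\ell_j$ on the forces are then
\[
\begin{array}{c|cccc}
       &A&B&C&D\\ \hline
\ell_1 &+&+&-&+\\
\ell_2 &+&-&-&+\\
\ell_3 &+&-&+&+
\end{array}
\]
Each of the paths $DAB$, $BC$ and $CDA$ is therefore strictly monotone in
some direction, and visits no point twice. The three arcs $DA$, $B$, $C$
make up $P_v$, and any two of them form one of these paths. So $P_v$ is
simple.
\end{proof}

\subsection{The conditions on vertices and faces}
Part (i) of the theorem is contained in the next lemma, which does not
use equilibrium.

\begin{lemma}\label{lem:count}
Suppose that all vertices, except possibly one vertex $o$, have weight at
least $4$. Then $w(o)=0$, and the vertex and face conditions hold.
\end{lemma}

\begin{proof}
A bounded face has a corner at each vertex of its convex hull, and every
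corner contributes at least $1$ to its weight. Being even, that weight is
at least $4$. Each of the $2e$ angles contributes $2$ to the sum of all
weights. By Euler's formula,
\begin{equation}\label{eq:euler}
   \sum_v w(v)+\sum_F w(F)=4e=4(n-1)+4(f-1).
\end{equation}
So $o$ and the outer face have weight $0$, and all other weights are $4$.

The outer face thus has only big angles and no sign change. Its boundary
cannot repeat a vertex, so it is a strictly convex polygon. In a bounded
face, the corners contribute $2+1+1$ (type 2a), or $1+1+1$ with the last
unit coming from a big sign change (type 2b), or $1+1+1+1$ (type 2c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
If the orientation were preserved, all but one of the force polygons would
have turning $2\pi$, by (F2). By Lemma~\ref{lem:turn}, all but one of the
vertices would have weight $0$. But every vertex of the convex hull of $G$
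has a big angle, and hence positive weight. So the orientation is
reversed. Now one force polygon has turning $2\pi$ and the others have
turning $-2\pi$. Thus one vertex has weight $0$ and the others have weight
$4$. These are the vertex conditions, and the face conditions follow
from~(i).

It remains to compare types. Dividing \eqref{eq:recip} by $\omega_{vu}$
shows that $1/\omega$ is a self-stress of $G^*$, with the same signs as
$\omega$, and that $G$ is its non-crossing reciprocal. So the vertices and
faces of $G^*$ have types too. By Lemma~\ref{lem:turn}, a sign change of
size $\theta$ at $v$ in $F$ corresponds to a sign change of size
$\pi+(\theta-\pi)=\theta$ at $F^*$ in $v^*$. The number and the sizes of
the sign changes tell the four types apart.
\end{proof}

\subsection{Sufficiency}

\begin{lemma}\label{lem:glue}
Suppose that all force polygons are simple, that one of them, $P_o$, runs
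counter-clockwise, and that the others run clockwise. Then $G^*$ is a
non-crossing reciprocal.
\end{lemma}

\begin{proof}
Let $U_v$ be the open region on the right of $P_v$. This is the exterior
of $P_v$ for $v=o$, and the interior otherwise. Every edge of $G^*$ is
traversed once in each direction, so the winding numbers of the $P_v$
about a point $x\notin G^*$ sum to zero. By (F1) this reads
\[
   1-\#\{v: x\in U_v\}=0 .
\]
Hence the regions $U_v$ cover the complement of $G^*$ and, being open, are
pairwise disjoint.

Now let $x$ be a point of a cell $c$ of $G^*$, and take a small disc
centered at $x$. If $P_v$ passes through $x$, then $U_v$ meets the disc in
a non-empty open sector. The sectors of those polygons that have $c$ as
one of their own cells already fill the disc, apart from their bounding
radii. Indeed, if $c=(uv)^*$, the sectors of $U_u$ and $U_v$ are opposite
half-discs. If $c=F^*$, walk around $F$ keeping it on the left. For
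consecutive vertices $t,u,v$ of the walk, the sector of $U_u$ runs
clockwise from $(tu)^*$ to $(uv)^*$. Each sector starts where the previous
one ends, and the chain closes up, so it goes all the way around~$x$.

By disjointness, no other force polygon passes through $x$. If $x$ lay in
a second cell $c'$, a polygon having $c'$ as a cell would therefore also
have $c$ as a cell, and would not be simple. So $G^*$ is non-crossing.
Finally, $U_v$ meets no $P_u$, because $P_u$ is the boundary of $U_u$.
Thus the regions $U_v$ are the faces of~$G^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Let $G$ be $2$-connected with a non-crossing reciprocal. The vertex
conditions hold by (ii). By (F3), each $P_v$ is a cycle of the
non-crossing framework $G^*$, so it is simple.

Conversely, assume the vertex conditions and the simplicity of $P_v$ for
type 2c. The remaining force polygons are simple by
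Lemma~\ref{lem:simple}. By Lemma~\ref{lem:turn} and (F1), the one of
weight $0$ runs counter-clockwise and the others run clockwise. So
Lemma~\ref{lem:glue} applies. Since no $P_v$ visits a point $F^*$ twice,
$G$ is $2$-connected by~(F3).
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Consequences and special cases}\label{sec:special}

\subsection{Pointed vertices need no conditions}

\begin{corollary}\label{cor:weak}
Suppose that every non-pointed vertex of $G$, with at most one exception,
has a sign change and a simple force polygon. Then $G$ is $2$-connected
and $G^*$ is a non-crossing reciprocal.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:turn} and (F1), a vertex with a simple force polygon has
weight $0$ or $4$, and a sign change excludes $0$. Pointed vertices have
weight at least $4$. By Lemma~\ref{lem:count} the vertex conditions hold,
and the exceptional vertex is the one of type~1. Now apply
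Theorem~\ref{thm:main}(iii).
\end{proof}

\subsection{One non-pointed vertex, and Laman circuits}
A \emph{pseudo-triangulation} is a subdivision of a strictly convex
polygon into simple pseudo-triangles. A \emph{Laman circuit} is a graph
with $n$ vertices and $2n-2$ edges whose proper subgraphs on $k\ge2$
vertices have at most $2k-3$ edges. The next two statements recover
\cite[Corollary 2, Theorems 6 and 8]{O}. In them the stress may vanish on
some edges.

\begin{corollary}\label{cor:almost}
Let $H$ be any non-crossing framework with at most one non-pointed vertex,
and let $\omega\ne0$ be a self-stress of $H$. Then $\omega$ is unique up
to scaling. Let its support $G$ have $n$ vertices and $e$ edges. Then $G$
is $2$-connected and satisfies the face conditions, with $q=2n-2-e$
pseudo-quadrangles. Its reciprocal is non-crossing, and is a
pseudo-triangulation with $n-1$ pseudo-triangles and $q+1$ non-pointed
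vertices.
\end{corollary}

\begin{proof}
We first check the assumptions of \S\ref{sec:recip}. By equilibrium, $G$
has no vertex of degree one. It has at most one non-pointed vertex. The
lower bound $4$ on the weights of pointed vertices and bounded faces did
not use connectivity or degree three. If $G$ were disconnected, $4e$ would
be smaller than the right side of \eqref{eq:euler}, contrary to these
bounds. So $G$ is connected and, by \eqref{eq:euler}, has a vertex $o$ of
weight $0$. In particular, a non-zero self-stress requires a non-pointed
vertex. A vertex of degree two in $G$ has two flat angles, so it could
only be $o$. Merging its two edges would leave a stressed framework with
all vertices pointed, which we have just excluded.

Corollary~\ref{cor:weak} and Theorem~\ref{thm:main}(ii) now give
everything except the value of $q$ and uniqueness. Counting small and big
angles gives $2e=3(e-n+1)+q+(n-1)$, so $q=2n-2-e$. The vertex $o$ is the
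non-pointed vertex of $H$, whichever $\omega\neq0$ we start with, and
$w(o)=0$ implies $\sum_u\omega_{ou}\ne0$. This linear function is
therefore injective on the space of self-stresses of $H$.
\end{proof}

\begin{corollary}
If a Laman circuit is drawn as a pseudo-triangulation, then the reciprocal
for a non-zero self-stress $\omega$ is non-crossing and is a
pseudo-triangulation. If $\omega$ vanishes on no edge, the reciprocal is
also a Laman circuit.
\end{corollary}

\begin{proof}
A Laman circuit on $n$ vertices has $n-1$ bounded faces. Of its $4(n-1)$
angles, $3(n-1)$ are small and $n-1$ are big. So exactly one vertex is
non-pointed, and Corollary~\ref{cor:almost} applies.

If $\omega$ vanishes nowhere, the reciprocal has $n$ vertices, $2n-2$
edges and one non-pointed vertex. By Corollary~\ref{cor:almost}, its
self-stresses are the multiples of $1/\omega$, so no proper subgraph
carries a non-zero self-stress. The equilibrium equations on $k\ge2$
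vertices have rank at most $2k-3$, since the total force and the total
moment vanish identically. Hence a proper subgraph on $k$ vertices has at
most $2k-3$ edges.
\end{proof}

\subsection{Cut vertices}\label{sec:cut}
The following example shows why Theorem~\ref{thm:main}(iii) mentions
$2$-connectivity. Let $G_1$ and $G_2$ be non-crossing copies of $K_4$ that
share one vertex $v$. Let $v$ be the interior vertex of $G_1$ and an outer
vertex of $G_2$, and let the rest of $G_2$ lie inside a triangle of $G_1$.
Stress both copies with positive interior edges, and make the stress on
$G_1$ very small.

The reciprocal consists of $G_2^*$ and a tiny copy of $G_1^*$. The latter
is attached to the interior vertex of $G_2^*$ and lies in the triangle of
$G_2^*$ that corresponds to $v$. This is a non-crossing reciprocal, and
$v$ has type 2c. But $P_v$ touches itself, and so does the boundary of one
face of $G_1\cup G_2$.

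\section{An open problem}
Orden et al.\ ask whether a reciprocal can be free of crossings without
being embedded as the dual \cite[Open Problem~7]{O}. Weights give this
question a concrete form. If $G$ is $2$-connected and $G^*$ has no
crossings, then every $P_v$ is simple, so every vertex has weight $0$ or
$4$. By Corollary~\ref{cor:weak} and Theorem~\ref{thm:main}(ii), the
embedding is the dual one exactly when at most one vertex has weight $0$.
Their question is therefore equivalent to the following.

\begin{open}
Can a $2$-connected non-crossing framework have two vertices without sign
changes, and a reciprocal without crossings?
\end{open}

\begin{thebibliography}{9}

\bibitem{BG}
T.~F. Banchoff and F.~G\"unther,
\emph{The Gauss map of polyhedral vertex stars},
arXiv:1909.09184 (2019).

\bibitem{Cremona}
L.~Cremona,
\emph{Le figure reciproche nella statica grafica}, Milan, 1872.

\bibitem{GGT}
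S.~J. Gortler, C.~Gotsman and D.~Thurston,
\emph{Discrete one-forms on meshes and applications to 3D mesh
parameterization},
Comput. Aided Geom. Design \textbf{23} (2006), 83--112.

\bibitem{Lipman}
Y.~Lipman,
\emph{Bijective mappings of meshes with boundary and the degree in mesh
processing}, arXiv:1310.0955 (2013).

\bibitem{Maxwell}
J.~C. Maxwell,
\emph{On reciprocal figures and diagrams of forces},
Philos. Mag. (4) \textbf{27} (1864), 250--261.

\bibitem{O}
D.~Orden, G.~Rote, F.~Santos, B.~Servatius, H.~Servatius and W.~Whiteley,
\emph{Non-crossing frameworks with non-crossing reciprocals},
Discrete Comput. Geom. \textbf{32} (2004), 567--600.
Statement numbers refer to arXiv:math/0309156.

\bibitem{RSS}
G.~Rote, F.~Santos and I.~Streinu,
\emph{Pseudo-triangulations---a survey},
in: Surveys on Discrete and Computational Geometry---Twenty Years Later,
Contemp. Math. \textbf{453}, Amer. Math. Soc., 2008, 343--410.

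\end{thebibliography}
\end{document}
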